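\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sT{\mathsf T}
\def\sV{\mathsf V}\def\sW{\mathsf W}
\def\bI{\mathtt i}\def\be{\mathbf e}\def\eps{\varepsilon}
\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\sgn{\operatorname{sgn}}\def\Conf{\operatorname{Conf}}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rd}[1]{[\![#1]\!]}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

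\begin{document}
\title{Lissajous $N$-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge3$ and every phase, we classify the braids traced by $N$
bodies that chase one another without collision along a Lissajous curve.
Up to mirror image, their conjugacy classes are parametrized by a residue
modulo $N$ and a rational slope. All of them are pseudo-Anosov, except
those of the motion on an ellipse. The proof embeds each hyperbolic
two-bridge link group of determinant $N$ in the braid group $B_N$, and
uses mirror symmetry and the Burau representation at $-1$ to transfer the
conjugacy problem to these subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Let $m,n$ be coprime nonzero integers and let $x_0,y_0\in\R$. The plane curve
\begin{equation}\label{curve}
L(t)=\cos2\pi(mt+x_0)+\bI\cos2\pi(nt+y_0)\qquad(t\in\R,\ \bI=\sqrt{-1})
\end{equation}
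is a \emph{Lissajous curve} of type $(m,n)$ and phase
$\delta:=2(nx_0-my_0)$. Fix $N\ge3$ and place $N$ bodies on it at equal
intervals of time:
\begin{equation}\label{bodies}
z_j(t)=L\Bigl(t+\frac jN\Bigr)\qquad(j\in\Z/N).
\end{equation}
If they never collide, their motion over $0\le t\le\frac1N$ defines a
conjugacy class in the Artin braid group
$B_N=\langle\sigma_1,\dots,\sigma_{N-1}\rangle$. Its members are
\emph{Lissajous $N$-braids}. We write $C\{m,n\}$ for the set of Lissajous
braids of type $(m,n)$, with all collision-free phases allowed.

Kin, Nakamura and Ogawa \cite[Theorem 1.1]{KNO} classified these braids
for $N=3$ and $x_0=y_0=-\frac14$. Their proof rests on the isomorphism of
$B_3$ modulo its center with $\PSL_2(\Z)$. In this article we give the
classification for all $N$ and all phases.

For an integer $r$ prime to $N$, put $\eps_i=(-1)^{\fl{ri/N}}$ and
\begin{equation}\label{letters}
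\sA=\prod_{i\text{ even}}\sigma_i^{\eps_i},\qquad
\sB=\prod_{i\text{ odd}}\sigma_i^{\eps_i}.
\end{equation}
Let $\sT_h$ stand for $\sA$ if $h$ is even and for $\sB$ if $h$ is odd.
To a reduced fraction $\xi=k/m$ with $m>0$ we attach the word
\begin{equation}\label{word}
\sW_\xi=\prod_{h=0}^{2m-1}\sT_h^{(-1)^{\fl{h\xi}}}.
\end{equation}
When $mn$ is prime to $N$, let $r(m,n)\in\{1,\dots,N-1\}$ be the residue
of $n/m$ modulo $N$.

\begin{Theorem}\label{main}
Let $N\ge3$.
\begin{enumerate}
\item[(i)] The motion \eqref{bodies} is collision-free if and only if
$\gcd(N,mn)=1$ and $\delta\notin\Z$. If $mn$ is even, $C\{m,n\}$ is one
conjugacy class. If $mn$ is odd, it consists of two classes, which are
mirror images of each other and are told apart by the parity of
$\fl\delta$.
\item[(ii)] Define the set of primitive types by
\[
\mathscr P_N:=\left\{(m,n)\in\Z^2\ \left|\
\begin{matrix}\gcd(m,n)=\gcd(N,mn)=1,\\
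0<m\le n\le r(m,n)\,m\end{matrix}\right.\right\}.
\]
Every Lissajous $N$-braid belongs to $C\{m,n\}$ for exactly one
$(m,n)\in\mathscr P_N$. Lissajous braids that are conjugate modulo the
center of $B_N$ are conjugate in $B_N$.
\item[(iii)] The residue $r=r(m,n)$ and the slope $\xi=(rm-n)/(Nm)$ give
a bijection from $\mathscr P_N$ onto
\[
\mathcal L_N:=\left\{(r,\xi)\in\Z\times\Q\ \left|\
\begin{matrix}0<r<N,\ \gcd(r,N)=1,\ 0\le\xi\le\frac{r-1}N,\\
\text{the denominator of $\xi$ is prime to $N$}\end{matrix}\right.\right\}.
\]
The set $C\{m,n\}$ consists of the conjugates of $\sW_\xi^{\pm1}$.
\item[(iv)] The braids in $C\{1,1\}$ are periodic. All other Lissajous
$N$-braids are pseudo-Anosov.
\end{enumerate}
\end{Theorem}

The curves in \cite{KNO} have $\delta=(m-n)/2$. The parameter set
$\mathscr P_0$ of that paper corresponds, by taking absolute values, to
the pairs in $\mathscr P_3$ with $mn$ even.

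The link with three-dimensional topology is that $\sA,\sB$ satisfy the
defining relation of the group $G_r$ of the two-bridge link $K(r/N)$.
This gives a homomorphism $\rho_r:G_r\to B_N$. It also controls the
dilatation $\lambda(m,n)$ of the braids in $C\{m,n\}$. Put
\[
s_j=\frac{\sin(j\pi/N)}{\sin(\pi/N)},\qquad
M_j=\begin{pmatrix}s_j&s_{j+1}\\s_{j-1}&s_j\end{pmatrix}.
\]

\begin{Theorem}\label{second}
Let $(m,n)\in\mathscr P_N$ have the label $(r,\xi)$.
\begin{enumerate}
\item[(i)] If $1<r<N-1$, then $\rho_r$ is injective and
$\lambda(m,n)\ge\exp(l/2)$. Here $l>0$ is the length of the closed
geodesic that represents $\sW_\xi$ in the hyperbolic manifold
$S^3-K(r/N)$.
\item[(ii)] If $r=N-1$, put $\ell=(m+n)/N$ and
$j_i=\lceil im/\ell\rceil-\lceil(i-1)m/\ell\rceil$. Then $\lambda(m,n)$
is the larger eigenvalue of
$M_{j_1}M_{j_2}^{\top}M_{j_3}\cdots M_{j_{2\ell}}^{\top}$.
\end{enumerate}
\end{Theorem}

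Several parts of this picture were known. Lamm \cite{La} and Soret--Ville
\cite{SV} studied the closures of Lissajous braids for all $N$, and showed
that the phase matters only up to mirror image. The expression in $\sA$
and $\sB$ is, up to normalization, the Main Theorem of \cite{SV}. For
$m=1$ each $\sigma_i$ occurs once in $\sW_\xi$, and (iv) of Theorem
\ref{main} follows from \cite{KT} and \cite[Theorem 1.2]{KKS}. A treatment
of arbitrary phases for $N=3$ is announced in \cite{KNO}, so we claim no
priority for that case. The main new assertions are the uniqueness in
Theorem \ref{main}(ii) for $N\ge4$, the general case of Theorem
\ref{main}(iv), and the embedding in Theorem \ref{second}. An essential
input is the solution by Lee and Sakuma \cite{LS2} of the conjugacy
problem for the words $\sW_\xi$ inside $G_r$. For a different embedding of
the figure-eight knot group in a mapping class group, see Kent and
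Leininger \cite{KL}.

The paper is arranged as follows. In \S2 we compute Lissajous braids and
their linking numbers. In \S3 we identify the Burau representation at
$-1$, restricted to $G_r$, with Riley's parabolic representation. In \S4
we prove Theorem \ref{main}. The key step is to make a conjugating braid
mirror symmetric, and then to show that it acts trivially on the
hyperbolic holonomy. In \S5 we treat dilatations.

Throughout, $g:=\fl{(N-1)/2}$ and $f(x):=\sgn\sin(\pi x/N)$. A type
$(m,n)$ with $\gcd(N,mn)=1$ is called \emph{dihedral} if $n\equiv\pm m$
mod $N$, and \emph{hyperbolic} otherwise.

\section{Periodic orbit of $N$ bodies}

\subsection{$N$-body motion on a Lissajous curve}

For integers $j\not\equiv k$ mod $N$, put $d=j-k$, $s=j+k$ and
$t'=t+s/2N$. Then
\[
z_j(t)-z_k(t)=-2\sin\frac{\pi md}N\sin2\pi(mt'+x_0)
-2\bI\sin\frac{\pi nd}N\sin2\pi(nt'+y_0).
\]
If $\gcd(N,mn)>1$, one of the two terms vanishes identically for some
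$d$, and the other term has a zero. If $\gcd(N,mn)=1$, there is a
collision exactly when $2(mt'+x_0)$ and $2(nt'+y_0)$ are both integers for
some $t'$. This happens if and only if $\delta\in m\Z+n\Z=\Z$, which is
the criterion in Theorem \ref{main}(i). From now on all motions are
collision-free.

Let $\Conf$ be the space of $N$ distinct points of $\C$ labelled by
$\Z/N$. A \emph{choreography} is a path $z:\R\to\Conf$ with
$z_j(t+\frac1N)=z_{j+1}(t)$. Two choreographies have conjugate braids if
and only if they are homotopic through choreographies after a translation
of labels.

\subsection{Computing Lissajous loci}

We number the positions from right to left by real part, and take
$\sigma_i$ to be the counterclockwise half twist. For $r$ prime to $N$,
consider the unordered configurations
\[
\Psi_r(x,y)=\Bigl\{\cos2\pi\Bigl(x+\frac jN\Bigr)
+\bI\cos2\pi\Bigl(y+\frac{rj}N\Bigr)\Bigr\}_{j\in\Z/N}.
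\]
In the coordinates $X=2Nx$, $Y=2(rx-y)$, the map $\Psi_r$ is invariant
under translation by $2\Z^2$.

Two real parts coincide only when $X$ is an integer $h$. The points
concerned have indices $(\pm i-h)/2$, where $0<i<N$ and $i\equiv h$ mod
$2$, and they occupy the positions $i,i+1$. The point with index
$(i-h)/2$ moves to the left as $X$ increases. Its imaginary part exceeds
that of its partner by $2\sin(\pi Y)\sin(\pi ri/N)$. Hence collisions
occur exactly at $(X,Y)\in\Z^2$, and we obtain the following rule:
\begin{equation}\label{rule}
\text{crossing $X=h$ from left to right contributes }\sT_h^{(-1)^{\fl Y}}.
\end{equation}

\begin{Proposition}[Main Formula, cf.\ \cite{SV}]\label{formula}
Let $m>0$, let $r$ be any integer with $rm\equiv n$ mod $N$, and put
$k=(rm-n)/N$ and $\xi=k/m$. The braid of the motion \eqref{bodies} is a
cyclic permutation of
\[
\sW(k,\delta)=\prod_{h=0}^{2m-1}\sT_h^{(-1)^{\fl{(kh+\delta)/m}}}.
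\]
As a cyclic word, this is $\sW_\xi$ if $\fl\delta$ is even and
$\sW_\xi^{-1}$ if $\fl\delta$ is odd.
\end{Proposition}

\begin{proof}
The motion is the image under $\Psi_r$ of $(x,y)=(mt+x_0,nt+y_0)$. This is
the line $mY-kX=\delta$, and $X$ increases by $2m$ in time $1/N$. So
\eqref{rule} gives the formula. The word depends only on $\fl\delta$, and
it equals $\sW_\xi$ for $0<\delta<1$. Since $\gcd(k,m)=1$, translations by
$2\Z^2$ change $\delta$ by arbitrary even integers, and they preserve the
cyclic word. Finally, the substitution $(h,\delta)\mapsto(-h,-\delta)$
changes the sign of every exponent, so it inverts the cyclic word.
\end{proof}

The curve \eqref{curve} is unchanged when $m,n,x_0,y_0$ all change sign.
So for $m<0$ as well, the braid is the cyclic word $\sW_\xi^{\pm1}$ with
\begin{equation}\label{slope}
\xi=\frac rN-\frac n{Nm}.
\end{equation}

\subsection{Symmetry of Lissajous motions}\label{symmetry}

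The reflections of $\C$ in the two coordinate axes change $\delta$ by $n$
and by $-m$. One of these numbers is odd, so a change in the parity of
$\fl\delta$ replaces the class by its mirror image. If $mn$ is even, the
other reflection preserves that parity, and the class is its own mirror
image.

\begin{Proposition}[Reciprocity and reflection]\label{moves}
For every $r$ with $rm\equiv n$ mod $N$, we have
\[
C\{m,n\}=C\{n,m\}=C\{m,-n\}=C\{m,2rm-n\}.
\]
\end{Proposition}

\begin{proof}
The set $C\{m,n\}$ is closed under mirror images, and reflection in the
diagonal exchanges $m$ and $n$. The cosine is even, which gives the second
equality. For the third we may assume $m>0$. Replacing $n$ by $2rm-n$
changes $k$ to $-k$, and $\sW(-k,m-\delta)=\sW(k,\delta)$.
\end{proof}

After exchanging $m$ and $n$ if necessary, every Lissajous class is
therefore represented by a \emph{standard motion}, by which we mean the
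motion on
\begin{equation}\label{standard}
L(t)=\sin2\pi mt+\bI e\cos2\pi nt\qquad(n\text{ odd},\ e=\pm1).
\end{equation}
The signs of $m,n$ are arbitrary. If $z$ is standard, so is $-z$. Identify
$\C$ with $\R^2$ and put $c(t)=\cos2\pi mt+\bI\sin2\pi nt$. A standard
motion satisfies
\begin{equation}\label{difference}
z_j(t)-z_k(t)=D_d\,c\Bigl(t+\frac s{2N}\Bigr),\qquad
D_d=\operatorname{diag}\Bigl(2\sin\frac{\pi md}N,\,-2e\sin\frac{\pi nd}N\Bigr).
\end{equation}
We put $\chi(d):=\sgn\det D_d=-ef(md)f(nd)$.

\begin{Lemma}\label{linking}
Over $0\le t\le1$, the linking number of $z_j$ and $z_k$ is $w\chi(d)$.
Here $w$ does not depend on $j,k$. It is $0$ if $m$ is even, and $\pm1$ if
$m$ is odd.
\end{Lemma}

\begin{proof}
Let $w$ be the winding number of $c$ about $0$. If $m$ is even, then
$c(t+\frac12)=\overline{c(t)}$, so $w=0$. If $m$ is odd, we may take $n>0$
and count crossings of the real axis. Since $(m+n)/2$ is prime to $n$,
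\[
w=\frac12\sum_{h=0}^{2n-1}\sgn\cos\frac{\pi(m+n)h}n
=\sum_{h=0}^{n-1}\sgn\cos\frac{2\pi h}n=\pm1.\qedhere
\]
\end{proof}

A mirror image has the opposite linking numbers. So the two classes are
distinct when $mn$ is odd, and Theorem \ref{main}(i) is proved.
Multiplying a braid by $\Delta^{2i}$, where the full twist $\Delta^2$
generates the center, adds $Ni$ to the linking numbers of its $N$-th
power. As $N\ge3$, Lemma \ref{linking} also proves the last assertion of
Theorem \ref{main}(ii).

We shall need three facts about the sign function $f$.

\begin{Lemma}\label{signs}
Let $a$ be prime to $N$.
\begin{enumerate}
\item[(i)] If $2\le b\le(N+1)/2$ and multiplication by $a$ preserves
$\{1,\dots,b-1\}$ modulo $N$, then $a\equiv1$ mod $N$.
\item[(ii)] If $a$ is odd and $f(x)f(ax)$ is constant on the integers $x$
with $N\nmid x$, then $a\equiv\pm1$ mod $2N$.
\item[(iii)] Let $a$ be odd, and let $b\mid N$ with $1<b<N$. If
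$f(x)f(ax)$ is constant on each nonzero class modulo $b$, then
$a\equiv\pm1$ mod $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may assume $1\le a<b$. If $a>1$, then $x=\lceil b/a\rceil$ is less
than $b$, while $b\le ax<N$. This is a contradiction.

(ii) We may assume $0<a<N$. If $a>1$, the values at $x=1$ and
$x=\lceil N/a\rceil$ are opposite.

(iii) Let $b'\in(0,N)$ be the residue of $ab$, which is a multiple of $b$.
We have $f(x)=(-1)^{\fl{x/N}}$. So under $x\mapsto x+b$, the product
$f(x)f(ax)$ is multiplied by a constant sign, by a further $-1$ if
$x\in(N-b,N)$ mod $N$, and by a further $-1$ if $ax\in(N-b',N)$ mod $N$.
Thus multiplication by $a$ maps the integers in $(N-b,N)$ onto the
non-multiples of $b$ in either $(N-b',N)$ or $(0,N-b')$. By counting, the
image is $(N-b,N)$ or $(0,b)$. Now apply (i) to $a$ or $-a$.
\end{proof}

\section{Two-bridge links, Burau representation}

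\subsection{The link group}

Regard $\sA,\sB$ for a moment as free generators. The group of the
two-bridge link $K(r/N)$ has the presentation
\[
G_r=\langle\sA,\sB\mid\sW_{r/N}\rangle,
\]
in which $\sA,\sB$ are meridians and $\sW_\xi$ is the simple loop of slope
$\xi$ on the bridge sphere \cite{LS1}. The link is hyperbolic if and only
if $r\not\equiv\pm1$ mod $N$ \cite{Me}.

Along a line $NY-rX=\frac12$, the coordinate $y$ is constant. The points
of $\Psi_r$ then keep $N$ distinct constant imaginary parts, so they trace
the trivial braid. By \eqref{rule}, this braid is $\sW_{r/N}$. Hence
\eqref{letters} defines a homomorphism $\rho_r:G_r\to B_N$.

The permutations of $\sA$ and $\sB$ are involutions whose product is an
$N$-cycle. So the image of $G_r$ in the symmetric group is dihedral of
order $2N$.

\begin{Theorem}[Lee--Sakuma {\cite[Theorem 2.3]{LS2}}]\label{LS}
Let $1<r<N-1$, and let $\xi_-<r/N<\xi_+$ be the Farey parents of $r/N$.
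Suppose that $\xi,\xi'\in[0,\xi_-]\cup[\xi_+,1]$ have denominators prime
to $N$. If $\sW_\xi$ is conjugate in $G_r$ to $\sW_{\xi'}^{\pm1}$, then
$\xi=\xi'$.
\end{Theorem}

The theorem is stated in \cite{LS2} for $r/N\le\frac12$. The other case
follows by the substitution $\sB\mapsto\sB^{-1}$, $\xi\mapsto1-\xi$. The
only exceptions there for hyperbolic links are the pairs
$\{\frac16,\frac3{10}\}$ and $\{\frac34,\frac5{12}\}$ for $r/N=\frac38$.
Our condition on denominators excludes them.

\subsection{The Burau representation at $-1$}

Give $\Z^{N-1}$ the basis $v_1,\dots,v_{N-1}$ and the alternating form
with $\langle v_i,v_{i+1}\rangle=1$ and $\langle v_i,v_j\rangle=0$ for
$|i-j|>1$. The group $B_N$ acts by
$\sigma_iv=v+\langle v_i,v\rangle v_i$. The radical is zero if $N$ is odd,
and is spanned by $v_1+v_3+\dots+v_{N-1}$ if $N$ is even. The quotient $H$
by the radical is a symplectic lattice of rank $2g$. It is the first
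homology of the hyperelliptic curve branched at the $N$ bodies. Pure
braids act trivially on $H/2H$. With $v_0=v_N=0$, we have
\begin{equation}\label{action}
\sT_jv_j=v_j,\qquad
\sT_{j+1}v_j=v_j+\eps_{j-1}v_{j-1}-\eps_{j+1}v_{j+1}.
\end{equation}
In particular $(\sA-1)^2=(\sB-1)^2=0$. The operator
\[
Z:=(\sA-1)(\sB-1)+(\sB-1)(\sA-1)=\sA\sB+(\sA\sB)^{-1}-2
\]
commutes with $\sA$ and $\sB$, and it is self-adjoint. Write
$H=H_{\rm ev}\oplus H_{\rm od}$ according to the parity of the indices.
Let $F(u)$ be the characteristic polynomial of $Z$ on $H_{\rm ev}$, and
put $\cO=\Z[u]/(F)$.

The next two lemmas recover Riley's parabolic representations \cite{Ri}.
Closely related recurrences for the Riley polynomial appear in \cite{JK}
and \cite{Ma}.

\begin{Lemma}\label{module}
\begin{enumerate}
\item[(i)] With $u$ acting as $Z$, the lattice $H$ is a free $\cO$-module
of rank two. In a suitable basis, $\sA=\mat1101$ and $\sB=\mat10u1$.
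\item[(ii)] If the permutation of $\beta\in\rho_r(G_r)$ is an $N$-cycle,
then the operator $\beta+\beta^{-1}$ lies in $\cO$ and generates the
$\Q$-algebra $\cO\otimes\Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{action}, $Zv_{2i}$ is $\pm v_{2i+2}$ plus terms of lower
index, for $i<g$. So $H_{\rm ev}$ is free of rank one over $\cO$,
generated by $v_2$. The map $\sA-1:H_{\rm od}\to H_{\rm ev}$ is onto by
\eqref{action}. Both lattices have rank $g$, so it is an isomorphism. It
sends $v_1$ to $\pm v_2$. The required basis is $(\sA-1)v_1,\ v_1$.

(ii) By (i), $\tau:=\beta+\beta^{-1}$ is the trace of an element of
$\SL_2(\cO)$. In the dihedral permutation group, $\sA\sB$ is a power of
$\beta$. Hence $Z$ is congruent modulo $2\operatorname{End}(H)$ to an
integer polynomial in $\tau$. Since $H$ is free over $\cO$, we get
$\cO=\Z[\tau]+2\cO$. So $\Z[\tau]$ has finite odd index in $\cO$.
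\end{proof}

We use infinitesimal rigidity in the following form (\cite{Ga}, see also
\cite[Chapter 8]{Ka}). For the holonomy of a complete hyperbolic
$3$-manifold of finite volume, a class in
$H^1(\pi_1,\mathfrak{sl}_2(\C))$ is zero if it restricts to zero on every
cyclic parabolic subgroup.

\begin{Lemma}\label{holonomy}
Suppose $r\not\equiv\pm1$ mod $N$. Then $F$ has a simple non-real root
$u_0$ such that $G_r$ acts on the plane $E=\ker(Z-u_0)\subset H\otimes\C$
by a lift $\varphi$ of the hyperbolic holonomy. For $0<2i<N$, the vector
\[
\eta_i=v_1+v_3+\dots+v_{2i-1}
\]
has a nonzero component in $E$, with respect to the generalized
eigenspaces of $Z$.
\end{Lemma}

\begin{proof}
Put $\sV_j=\sT_1^{\eps_1}\cdots\sT_{j-1}^{\eps_{j-1}}$. The relator is
$\sW_{r/N}=\sA\sV_N\sT_N^{\pm1}\sV_N^{-1}$. We may conjugate the holonomy
so that $\sA,\sB$ have the lifts
\[
\varphi(\sA)=\mat1\kappa01,\qquad\varphi(\sB)=\mat10\kappa1
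\qquad(\kappa\ne0).
\]
A comparison of traces shows that the relation holds in $\SL_2(\C)$. Let
$\be_j$ be the first standard basis vector of $\C^2$ for even $j$, and the
second for odd $j$. Define $x_0=0$, $x_1=1$ and
\[
x_{j+1}=x_{j-1}-\kappa\eps_jx_j.
\]
By induction, $\varphi(\sV_j)^{-1}\be_0=x_{j-1}\be_j+x_j\be_{j+1}$. So
$x_j=0$ exactly when $\sV_j\sT_j\sV_j^{-1}$ and $\sA$ have the same fixed
point. The relation gives $x_N=0$.

If $x_j=0$ with $0<j<N$, the two elements are meridians of one cusp, so
they agree up to inversion. Their product then has the trivial
permutation. But this permutation is that of $(\sA\sB)^j$. Therefore
$x_j\ne0$ for $0<j<N$.

By \eqref{action} and the recurrence, $\Phi(v_j)=\eps_jx_j\be_j$ defines
an equivariant surjection onto $\C^2$. It kills the radical, because
$\varphi$ has no invariant vector. Also $\Phi Z=\kappa^2\Phi$. So
$u_0:=\kappa^2$ is a root of $F$. It is not real, since otherwise
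$\varphi(G_r)$ would be conjugate into $\SL_2(\R)$.

Suppose that $u_0$ is a multiple root. Then the substitution
$u\mapsto u_0+\epsilon$ in Lemma \ref{module}(i) gives a representation
over $\C[\epsilon]/(\epsilon^2)$ that deforms $\varphi$. A parabolic
element commutes with a conjugate of $\sA$ or $\sB$. It therefore stays
unipotent up to sign, and its deformation is a conjugation. By
infinitesimal rigidity, the whole deformation is a conjugation. This is
impossible, because the trace of $\sA\sB$ is $2+u_0+\epsilon$.

Thus $u_0$ is simple. The map $\Phi$ is an isomorphism on $E$ and vanishes
on the other generalized eigenspaces. Finally, the recurrence gives
$\Phi(\eta_i)=-\kappa^{-1}x_{2i}\be_1\ne0$.
\end{proof}

\begin{Corollary}\label{embedding}
If $r\not\equiv\pm1$ mod $N$, then $\rho_r$ is injective. For a Lissajous
braid $\beta$, the eigenvalues of $\beta+\beta^{-1}$ on $H$ are all real
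if and only if the type is dihedral. For a hyperbolic type,
$\varphi(\beta)$ has non-real trace.
\end{Corollary}

\begin{proof}
The faithful representation $\varphi$ factors through $\rho_r$. For a
hyperbolic type, the trace of $\varphi(\beta)$ generates the non-real
field $\Q(u_0)$, by Lemma \ref{module}(ii). For a dihedral type we may
take $r=\pm1$, so that all $\eps_i$ are equal. Then \eqref{action} shows
that $Z$ is a symmetric matrix on $H_{\rm ev}$. Hence all roots of $F$ are
real.
\end{proof}

\section{Residue and slope}

\subsection{Reduction to primitive types}

The next lemma extends \cite[Lemma 4.1]{KNO}. In terms of the slope
\eqref{slope}, the moves of Proposition \ref{moves} are the reflections of
the Farey tessellation used by Ohtsuki, Riley and Sakuma \cite{ORS}.

\begin{Lemma}\label{reduction}
\begin{enumerate}
\item[(i)] Every $C\{m,n\}$ equals $C\{m_0,n_0\}$ for some
$(m_0,n_0)\in\mathscr P_N$.
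\item[(ii)] Let $(m,n)$ be obtained from a primitive type by changing
signs and order, and let $r=r(m,n)$. Then the slope \eqref{slope} lies in
$[0,\xi_-]\cup[\xi_+,1]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Arrange that $0<m\le n$, and put $r=r(m,n)$. If $n>rm$, replace $n$ by
$|2rm-n|$, which is positive and smaller than $n$. Repeat this step. The
sum $m+n$ decreases, so the process stops at a primitive type.

(ii) Put $r^*=r(n,m)$. Primitivity gives $1/r^*\le n/m\le r$ if $mn>0$,
and $1/(N-r^*)\le-n/m\le N-r$ if $mn<0$. The Farey parents of $r/N$ are
\[
\xi_-=\frac rN-\frac1{Nr^*},\qquad\xi_+=\frac rN+\frac1{N(N-r^*)}.
\]
The claim follows from \eqref{slope}.
\end{proof}

\subsection{Dihedral types}

The only primitive type with $r=1$ is $(1,1)$. Its braid $\sA\sB$ is
conjugate to $\sigma_1\cdots\sigma_{N-1}$, which is periodic. The other
primitive dihedral types have $r=N-1$.

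Let $\sA_0,\sB_0$ be the braids \eqref{letters} for $r=1$. On the
hyperelliptic curve they are multitwists along the even and the odd curves
of a chain of length $N-1$. We recall Thurston's construction \cite{Th},
as applied to this chain by Veech \cite{Ve}. Put
\[
\mu=2\cos\frac\pi N,\qquad S=\mat0{-1}10,\qquad U=\mat\mu{-1}10.
\]
These matrices generate the Hecke group
$\langle S\rangle*\langle U\rangle\cong\Z/2*\Z/N$ in $\PSL_2(\R)$.

The sphere, with the $N$ bodies and $\infty$ marked, has a flat structure
for which $\sA_0,\sB_0$ are affine with derivatives $US$ and $SU$. The
affine elements of $B_N/\langle\Delta^2\rangle$ form the stabilizer of the
associated Teichm\"uller disc. On this stabilizer, the derivative has
finite kernel and discrete image $V\subset\PSL_2(\R)$. An affine map with
hyperbolic derivative is pseudo-Anosov. Its dilatation is the spectral
radius of the derivative, and its axis lies in the disc.

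\begin{Lemma}[cf.\ \cite{Ve}]\label{veech}
The group $V$ equals $\Gamma:=\langle US,SU\rangle$.
\end{Lemma}

\begin{proof}
Let $N$ be odd. Then $\Gamma$ is the Hecke group, of coarea
$\pi(1-2/N)$. No Fuchsian group with a cusp and an elliptic element of
order $N$ has smaller coarea.

Let $N$ be even. Then $\Gamma$ has index two in the Hecke group, so its
coarea is less than $2\pi$. The multitwists $\sA_0^2$ and $\sB_0^2$ are
supported on $N/2-1$ and $N/2$ curves, so they have no conjugate nonzero
powers. The derivative has finite kernel, so their fixed points are
inequivalent cusps of $V$. A Fuchsian group with two cusps has coarea at
least $\pi$. Hence $[V:\Gamma]<2$.
\end{proof}

\begin{Proposition}\label{dihedral}
Let $(m,n)\in\mathscr P_N$ with $r(m,n)=N-1$. The braids in $C\{m,n\}$ are
pseudo-Anosov, with the dilatation stated in Theorem \ref{second}(ii). No
other primitive type of residue $N-1$ yields one of these braids.
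\end{Proposition}

\begin{proof}
Apply Proposition \ref{formula} with $r=-1$ and $\delta=-\frac12$. It
gives the word $\sW_{\ell/m}$ in $\sA_0,\sB_0$, where $\ell=(m+n)/N$. The
runs of equal exponents in this word have the lengths
$j_1,\dots,j_{2\ell}$. Primitivity says that $\ell\le m\le N\ell/2$, so
$1\le j_i\le N-1$.

In the derivative, each letter contributes $U^{\pm1}$. A factor $S$
survives between two neighbouring letters exactly when their exponents
differ. So the derivative is conjugate in the Hecke group to
\begin{equation}\label{hecke}
U^{j_1}S\,U^{-j_2}S\cdots U^{-j_{2\ell}}S
=\pm M_{j_1}M_{j_2}^\top\cdots M_{j_{2\ell}}^\top.
\end{equation}
Each $M_{j_i}$ dominates the identity matrix entrywise. We have
$j_i\le N-2$ for some odd $i$ and for some even $i$. Otherwise
$2m\ge N\ell=m+n$, which would force $m=n=1$. So some factor has a
positive upper right entry, and another has a positive lower left entry.
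The product has trace greater than $2$, which proves the first assertion.

Suppose that braids from two such types are conjugate. The conjugator
carries one axis to the other. A Teichm\"uller geodesic lies in only one
Teichm\"uller disc, so the conjugator is affine. By Lemma \ref{veech}, the
two words \eqref{hecke} are conjugate in $\Z/2*\Z/N$, up to inversion.
They are cyclically reduced, so they agree up to cyclic permutation and
inversion.

Write the successive exponents of $U$ as
$a_1,\dots,a_{2\ell}\in\{1,\dots,N-1\}$. Then
\[
\sum_{i\text{ odd}}a_i+\sum_{i\text{ even}}(N-a_i)=2m,\qquad
\sum_{i\text{ even}}a_i+\sum_{i\text{ odd}}(N-a_i)=2n.
\]
Cyclic permutation and inversion preserve this unordered pair of sums.
Thus the class determines $(m,n)$.
\end{proof}

\subsection{Hyperbolic types}

\begin{Proposition}\label{pA}
Every Lissajous braid of hyperbolic type is pseudo-Anosov.
\end{Proposition}

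\begin{proof}
Let $\beta$ be the braid of a standard motion of hyperbolic type. Suppose
that $\beta$ is reducible. The outermost curves of an invariant multicurve
divide the bodies into blocks, which $\beta$ permutes. These blocks are
the residue classes modulo some divisor $b$ of $N$, with $1<b<N$. Let
$j,k$ lie in one block and $l$ in another. Then the sub-braid of $\beta^N$
on $j,k,l$ is a central element times a power of the Dehn twist about a
curve enclosing $j,k$. If instead $\beta$ is periodic, then $\beta^N$ is
central, so the same description holds for any three bodies. In that case
we put $b=1$.

First let $m$ be odd. By Lemma \ref{linking}, $\chi$ is constant on each
nonzero class modulo $b$ if $b>1$, and is constant if $b=1$. Apply Lemma
\ref{signs}(iii) or (ii) with $x=md$ and $a\equiv n/m$ mod $2N$. It gives
$n\equiv\pm m$ mod $N$, a contradiction.

Now let $m$ be even, so that $N$ is odd. All linking numbers vanish, so
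the sub-braids above are trivial. Choose $j,k,l$ with
\[
\tfrac m2\,(j,k,l)\equiv\bigl(0,\,b,\,\tfrac{N+1}2\bigr)\pmod N.
\]
These labels are distinct. If $b>1$, then $j,k$ lie in one block and $l$
in another. Moreover
\begin{equation}\label{cyclic}
f(m(k-j))=f(m(l-k))=f(m(j-l))=1.
\end{equation}

Let $y(t)$ be a nowhere zero function with $y(t+\frac12)=\overline{y(t)}$,
and let $\theta$ be a continuous argument of $y$. Then
\[
o(y):=\exp\bigl(\bI(\theta(t)+\theta(t+\tfrac12))/2\bigr)
\]
is a constant sign, and it is multiplicative in $y$. By
\eqref{difference}, $o(z_j-z_k)=f(m(j-k))\,o(c)$ for any two bodies. So
\eqref{cyclic} shows that the shape function
$\zeta=(z_j-z_l)/(z_k-z_l)$ satisfies $o(\zeta)=o(1-\zeta)=-1$.

Since the sub-braid is trivial, $\zeta$ lifts to a loop $\tilde\zeta$ in
the hyperbolic plane covering $\C-\{0,1\}$. There is a lift $\iota$ of
complex conjugation with $\tilde\zeta(t+\frac12)=\iota\tilde\zeta(t)$. The
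deck transformation $\iota^2$ fixes $\tilde\zeta(0)$, so $\iota$ is a
reflection. It has a fixed point, which lies over a real number $\zeta_0$.

On the hyperbolic plane, $\arg\zeta$ is single-valued, and
$\arg\zeta+(\arg\zeta)\circ\iota$ is constant. Evaluation at the fixed
point gives $o(\zeta)=\sgn\zeta_0$. In the same way,
$o(1-\zeta)=\sgn(1-\zeta_0)$. But $\zeta_0$ and $1-\zeta_0$ cannot both be
negative.
\end{proof}

\subsection{Mirror symmetric conjugacies}

A configuration is \emph{symmetric} if $z_{-j}=-\bar z_j$ for all $j$. A
standard motion satisfies $z_{-j}(-t)=-\overline{z_j(t)}$, so it is
symmetric at $t=0$.

\begin{Definition}
Two standard motions $z,z'$ are \emph{matched} if there is a homotopy
between them through choreographies, whose values at $t=0$ form a path $p$
of symmetric configurations.
\end{Definition}

Along such a path, the bodies with $2j\equiv0$ mod $N$ stay on the
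imaginary axis. Every other body stays in its open half-plane, since it
would otherwise collide with its mirror image.

For $\theta\in\R$, let $\rd\theta$ be the integer nearest to $\theta/\pi$,
and put $\rd\theta=\theta/\pi$ when this number is in $\frac12+\Z$. Let
$\Theta$ be the continuous argument of $c$ with $\Theta(0)=0$, and put
$\nu(s)=\rd{\Theta(s/2N)}$. Primes will indicate the data of a second
motion $z'$.

\begin{Lemma}\label{matched}
Let $z,z'$ be matched standard motions.
\begin{enumerate}
\item[(i)] We have $m'\equiv m$ mod $N$. If $N$ is even, then $e'=e$.
\item[(ii)] If $\operatorname{Re}z_j(0)\cdot\operatorname{Re}z_k(0)\le0$,
then $\chi(d)\nu(s)=\chi'(d)\nu'(s)$, where $d=j-k$ and $s=j+k$. If $m$ is
even, there is such a pair with $\nu(s)\ne0$.
\item[(iii)] We have $n'\equiv\pm n$ mod $N$.
\item[(iv)] The straight segment $q$ from $z'(0)$ to $z(0)$ consists of
symmetric configurations with constant real parts. All linking numbers of
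the loop $pq$ vanish.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The set of $j$ with $\sin(2\pi mj/N)>0$ is the same for $m$ and $m'$.
Apply Lemma \ref{signs}(i) with $b=g+1$. If $N$ is even, the bodies $0$
and $N/2$ start at $\bI e$ and $-\bI e$, and they keep their order on the
axis.

(ii) Let $\theta_{jk}$ be the variation of $\arg(z_j-z_k)$ over the time
from $-s/2N$ to $0$. By \eqref{difference}, $\theta_{jk}$ is congruent
modulo $\pi$ to $\arg(z_j(0)-z_k(0))$, and
\begin{equation}\label{round}
\rd{\theta_{jk}}=\chi(d)\nu(s).
\end{equation}
Since $\Theta$ is odd, the variation from $-s/N$ to $0$ is
$2\theta_{jk}$. Let $\psi_{jk}$ be the variation along $p$. In any
choreography, the pair $(j,k)$ at time $-s/N$ is the pair $(-k,-j)$ at
time $0$. By symmetry, $\psi_{-k,-j}=-\psi_{jk}$. The homotopy therefore
gives $2\theta'_{jk}=2\theta_{jk}+2\psi_{jk}$. In other words,
\begin{equation}\label{transport}
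\theta'_{jk}\text{ is the continuation of }\theta_{jk}\text{ along }p.
\end{equation}
Under the hypothesis of (ii), the line through the two bodies is either
never vertical or always vertical along $p$. So
$\rd{\theta'_{jk}}=\rd{\theta_{jk}}$, as claimed.

Now let $m$ be even, so that $N$ is odd. Choose $s_0$ with
$ms_0\equiv N+1$ mod $2N$. Then $\cos(\pi ms_0/N)<0$, so $\nu(s_0)$ is an
odd integer. We have
\[
\operatorname{Re}z_j(0)\cdot\operatorname{Re}z_k(0)
=\sin^2\frac{\pi ms}N-\sin^2\frac{\pi md}N.
\]
Hence every pair with $s=s_0$ satisfies the hypothesis.

(iii) By Lemma \ref{linking}, $m$ and $m'$ have the same parity. We claim
that $\chi'=\pm\chi$, with one sign for all $d$. If $m$ is odd, this
follows from Lemma \ref{linking}. If $m$ is even, (ii) with $s=s_0$ gives
the claim for $d\equiv s_0$ mod $2$. It extends to all $d$, since $\chi$
and $\chi'$ both change sign under $d\mapsto d+N$.

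Write $m'=m+iN$. Then $iN$ is even, so $n'+iN$ is odd. The claim says that
$f(nd)=\pm f((n'+iN)d)$ for all $d$. Lemma \ref{signs}(ii) gives
$n'+iN\equiv\pm n$ mod $2N$.

(iv) If $N$ is even, then $z'(0)=z(0)$ by (i) and (iii). If $N$ is odd,
the bodies have distinct real parts, and $q$ moves them vertically. In
both cases, continuation along $q$ does not change $\rd{\theta'_{jk}}$.

For each $s$ there is a pair with sum $s$ that satisfies the hypothesis of
(ii). Take $(s,0)$ if $N\nmid s$, and $(s+1,-1)$ if $N\mid s$. Hence
$\nu'=\pm\nu$, with the same sign as in $\chi'=\pm\chi$. By \eqref{round},
$\rd{\theta'_{jk}}=\rd{\theta_{jk}}$ for \emph{all} pairs. On the other
hand, continuation along $pq$ adds to $\theta_{jk}$ its linking number
times $2\pi$. By \eqref{transport}, this linking number is zero.
\end{proof}

\begin{Proposition}\label{matching}
Let $z,z'$ be standard motions of hyperbolic type with conjugate braids.
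Then $z$ is matched with a standard motion whose frequencies are
$\pm m',\pm n'$, in some order.
\end{Proposition}

\begin{proof}
The group $B_N$ acts on the universal cover $\widetilde{\Conf}$, and so do
the lifts of the reflections of the plane. Lift $z$ to $\tilde z$. Then
\[
\tilde z(t+\tfrac1N)=\beta\tilde z(t),\qquad\tilde z(-t)=Q\tilde z(t),
\]
where $\beta\in B_N$ and $Q$ is an involution covering
$(z_j)\mapsto(-\bar z_{-j})$. By a \emph{mirror} we mean an element of the
coset $B_NQ$ that conjugates $\beta$ to $\beta^{-1}$ and fixes a label.
Thus $Q$ is a mirror. More generally, take a standard motion whose braid
is conjugate to $\beta$. After a translation of labels, it has a lift with
the same $\beta$, and the time reversal of this lift is a mirror.

Let $\cZ$ be the centralizer of $\beta$ in $B_N$. Let $\varrho$ be the
lift of the continuous rotation of the plane through $\pi$. It commutes
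with $B_N$, and $\varrho^2=\Delta^{2}$. Two mirrors are \emph{equivalent}
if they are conjugate under $\langle\cZ,\varrho\rangle$.

\smallskip\noindent
\emph{Step 1. There are at most two equivalence classes.}
By Proposition \ref{pA} and \cite[Proposition 4.1]{GW}, $\cZ\cong\Z^2$.
Conjugation by $Q$ inverts $\beta$ and $\Delta^2$, which generate a
subgroup of finite index. So it inverts all of $\cZ$. Every mirror has the
form $\gamma Q$ with $\gamma\in\cZ$. Its class depends only on $\gamma$
modulo $\cZ^2\langle\Delta^2\rangle$, where $\cZ^2$ is the subgroup of
squares.

The group $\cZ$ acts on labels by translations, and all translations
occur. If $N$ is even, $\gamma Q$ fixes a label only when $\gamma$
translates by an even amount. This leaves two of the four classes in
$\cZ/\cZ^2$. If $N$ is odd, a square root of $\Delta^2$ in $\cZ$ would
translate by zero. It would be a pure braid with linking numbers
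$\frac12$, which is absurd. So $\cZ^2\langle\Delta^2\rangle$ has index two.

\smallskip\noindent
\emph{Step 2. If two standard motions $y,y'$ give equivalent mirrors, then
$y$ is matched with $y'$ or with $-y'$.}
Move the lift of $y'$ by $\langle\cZ,\varrho\rangle$ until the two mirrors
coincide, and call the common mirror $Q'$. Label the bodies so that the
first lift covers $y$ itself. The second covers $\pm y'$, with labels
translated by some $l$. Comparing the actions of $Q'$ on labels gives
$2l\equiv0$ mod $N$. For even $N$, translation by $N/2$ turns $y'$ into
$-y'$. So the second lift covers $y'$ or $-y'$.

The fixed set of $Q'$ in $\widetilde{\Conf}$ is connected. Indeed,
$\widetilde{\Conf}$ fibres over the Teichm\"uller space of the sphere with
$N+1$ punctures. On that space $Q'$ is an isometry, so its fixed set is
connected by the uniqueness of Teichm\"uller geodesics. Each fibre is
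$\C^2$, parametrized by the center of mass and the logarithm of the
complex scale. Over a fixed point, $Q'$ is an antiholomorphic affine
involution of the fibre, with a real plane as its fixed set.

Join the initial points of the two lifts by a path $\tilde p$ in the fixed
set. Its projection consists of symmetric configurations. The paths
$\tilde p$ and $\beta\tilde p$, together with the two lifts over
$[0,\frac1N]$, bound a square in $\widetilde{\Conf}$. Extending this square
by the powers of $\beta$ gives the required homotopy.

\smallskip\noindent
\emph{Step 3. The motion $z'$ supplies two inequivalent mirrors.}
Put $z''(t)=\bI z'(t+\frac14)$ if $m'$ is odd, and
$z''(t)=z'(t+\frac12)$ if $m'$ is even. This is a standard motion. Time
shifts and continuous rotations commute with $B_N$, so $z''$ also has a
lift with braid $\beta$. Suppose that the mirrors of $z'$ and $z''$ are
equivalent. By Step 2, $z'$ is matched with $\pm z''$.

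If $m'$ is odd, the first frequency of $\pm z''$ is $\pm n'$. Lemma
\ref{matched}(i) then makes the type dihedral, a contradiction.

If $m'$ is even, $z''$ has the data $(m',n',-e')$. The motion $-z''$ has
first frequency $-m'$, so Lemma \ref{matched}(i) rules it out. The motion
$z''$ has the same $\nu$ as $z'$ and the opposite $\chi$. This contradicts
Lemma \ref{matched}(ii).

\smallskip
By Steps 1 and 3, $Q$ is equivalent to the mirror of $z'$ or of $z''$.
Step 2 finishes the proof.
\end{proof}

\subsection{Rigidity of matched motions}

Let $z,z'$ be matched standard motions of hyperbolic type. Changing the
sign of $n'$ does not change $z'$. So by Lemma \ref{matched} we may assume
$(m',n')\equiv(m,n)$ mod $N$. Put $r=r(m,n)$, and let $\xi,\xi'$ be the
slopes \eqref{slope}.

\begin{Proposition}\label{rigidity}
In this situation, $\sW_\xi$ is conjugate to $\sW_{\xi'}^{\pm1}$ in $G_r$.
\end{Proposition}

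\begin{proof}
If $N$ is odd, $z(0)$ has distinct real parts, and the segment $q$ has no
crossings. If $N$ is even, $z(0)=z'(0)$, and we move this base point
slightly within the family $\Psi_r$ to make the real parts distinct. In
both cases, \eqref{rule} expresses the two braids as elements
$\beta,\beta'$ of $\rho_r(G_r)$. They are conjugate in this group to
$\sW_\xi^{\pm1}$ and $\sW_{\xi'}^{\pm1}$. The loop $pq$, suitably
oriented, is a pure braid $\gamma$ with $\gamma\beta\gamma^{-1}=\beta'$.
We shall prove that $\beta=\beta'$.

The braid $\gamma$ has three properties.
\begin{enumerate}
\item[(a)] \emph{It acts trivially on $H/4H$.} By Lemma
\ref{matched}(iv), it is a product of commutators of pure braids, and pure
braids act trivially on $H/2H$.
\item[(b)] \emph{It fixes $\eta_i$, where $2i$ is the even one of $g$ and
$g+1$.} Along $pq$, exactly $g$ bodies stay in each open half-plane, and
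the others stay in order on the axis. So $\gamma$ is a product of
generators $\sigma_j^{\pm1}$ with $j<g$ or $j>N-g$. Every $\sigma_j$ with
$j\ne2i$ fixes $\eta_i$.
\item[(c)] \emph{There is an automorphism $R$ of $H$ that commutes with
$\gamma$ and satisfies $R\beta R^{-1}=\beta^{-1}$.} Reflection in the
imaginary axis induces an automorphism of $B_N$ that fixes $\gamma$ and
inverts $\beta$. Up to an inner automorphism, it is
$\sigma_j\mapsto\sigma_{N-j}^{-1}$. On $H$, the latter is conjugation by
$v_j\mapsto v_{N-j}$.
\end{enumerate}

By Lemma \ref{module}(ii), each of $\beta+\beta^{-1}$ and
$\beta'+\beta'^{-1}$ generates $\cO\otimes\Q$. So $\gamma$ normalizes
$\cO\otimes\Q$, and therefore also
$\cO=(\cO\otimes\Q)\cap\operatorname{End}(H)$. By (a), the induced
automorphism of $\cO$ is the identity modulo $4\cO$.

The quotient of $\cO$ by its nilradical is a lattice. On it, this
automorphism has finite order, because it permutes the finitely many
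homomorphisms to $\C$. By Minkowski's lemma, an integer matrix of finite
order that is congruent to the identity modulo $4$ is the identity. Thus
$\gamma Z\gamma^{-1}-Z$ is a nilpotent element of $\cO$. It follows that
$\gamma$ preserves every generalized eigenspace of $Z$. In particular, it
preserves the plane $E$ of Lemma \ref{holonomy}.

The operator $Z$ is self-adjoint, so the symplectic form is nondegenerate
on $E$. Hence $\gamma|_E$ has determinant $1$. By (b) and Lemma
\ref{holonomy}, it fixes a nonzero vector. So $\gamma|_E$ is unipotent.

The operator $R$ commutes with $\beta+\beta^{-1}$, and hence with $Z$. So
it preserves $E$. By Corollary \ref{embedding}, $\varphi(\beta)$ has two
distinct eigenvalues. Since $R|_E$ conjugates $\varphi(\beta)$ to its
inverse, it exchanges the two eigenlines and has trace zero. An invertible
$2\times2$ matrix of trace zero commutes with no nontrivial unipotent
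matrix. By (c), $\gamma|_E$ is the identity.

Therefore $\varphi(\beta)=\varphi(\beta')$. Since $\varphi$ is faithful,
$\beta=\beta'$ in $G_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) and the statement about the center were proved in \S2. The inverse
of the map in (iii) sends $(r,k/m)$ to $(m,rm-Nk)$, and the inequalities
$m\le n\le rm$ translate into $0\le\xi\le(r-1)/N$. The representatives in
(iii) come from Proposition \ref{formula}. Lemma \ref{reduction}(i) gives
the existence in (ii). Together with Propositions \ref{dihedral} and
\ref{pA}, it gives (iv).

For the uniqueness in (ii), suppose that two primitive types have a braid
in common. By Corollary \ref{embedding}, they are both dihedral or both
hyperbolic. In the dihedral case, $(1,1)$ is the only periodic type, and
Proposition \ref{dihedral} separates the others.

In the hyperbolic case, represent the common class by a standard motion of
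each type. By Proposition \ref{matching}, we may assume that these motions
are matched. Their frequencies $(m,n)$ and $(m',n')$ are the two given
types, up to signs and order. Choose the sign of $n'$ as before
Proposition \ref{rigidity}. That proposition shows that $\sW_\xi$ is
conjugate to $\sW_{\xi'}^{\pm1}$ in $G_r$. By Lemma \ref{reduction}(ii),
both slopes lie in $[0,\xi_-]\cup[\xi_+,1]$. Their denominators $|m|,|m'|$
are prime to $N$. Theorem \ref{LS} gives $\xi=\xi'$, that is,
$n/m=n'/m'$. Hence the two primitive types coincide.
\end{proof}

\begin{Example}
Let $N=5$. The primitive types with $m\le3$ are
\[
(1,1),\ (1,2),\ (1,3),\ (1,4),\ (2,3),\ (3,4),\ (3,7).
\]
The type $(3,11)$ has residue $2$ and reduces to $(1,3)$.

The type $(1,2)$ has the label $(2,0)$. Here $G_2$ is the figure-eight
knot group, embedded in $B_5$ by $\sA=\sigma_2\sigma_4^{-1}$ and
$\sB=\sigma_1\sigma_3^{-1}$. We have $F(u)=u^2+u+1$ and $\sW_0=\sA\sB$.

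The type $(3,4)$ has the label $(3,\frac13)$. Here
$\sA=\sigma_2^{-1}\sigma_4$, $\sB=\sigma_1\sigma_3^{-1}$ and
$\sW_{1/3}=\sA\sB\sA\sB^{-1}\sA^{-1}\sB^{-1}$.
\end{Example}

\subsection{Note on knot theory}

The closures of Lissajous braids are the Lissajous-toric knots of
\cite{La,SV} with coprime frequencies. Two closed braids are isotopic in
the solid torus exactly when the braids are conjugate. So Theorem
\ref{main} classifies these oriented knots in the solid torus. It does not
classify them in $S^3$, where, for instance, every type $(1,n)$ gives the
unknot.

\section{Dilatation of Lissajous $N$-braids}

\begin{proof}[Proof of Theorem \ref{second}]
Part (ii) is contained in Proposition \ref{dihedral}, and the injectivity
in (i) is Corollary \ref{embedding}. By the same corollary,
$\varphi(\sW_\xi)$ has non-real trace. So it is loxodromic, with an
eigenvalue of modulus $\exp(l/2)>1$. By Lemma \ref{holonomy}, this is an
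eigenvalue of the braid on $H$. The pseudo-Anosov representative of the
braid lifts to the hyperelliptic curve with the same dilatation, and the
dilatation bounds the spectral radius on homology.
\end{proof}

\begin{Example}
Let $0<j<N/2$ be prime to $N$. The type $(j,N-j)$ is primitive, with
$\ell=1$. Its dilatation $\lambda$ satisfies
\[
\lambda+\lambda^{-1}=\operatorname{tr}(M_jM_j^\top)
=2+4\cot^2\frac\pi N\,\sin^2\frac{j\pi}N.
\]
For $N=3$ and $j=1$, this gives the square of the golden ratio, as in
\cite{KNO}.
\end{Example}

\end{document}
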